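\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mW}{\mathcal W}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\title[Diffusion-Dominated Ground States via a Balance of Forces]{Diffusion-Dominated Ground States\\ via a Balance of Forces on Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo, Hoffmann, Mainini and Volzone on equilibria of porous medium diffusion with Riesz attraction, for the full range of parameters. The main step is a direct argument for the radial symmetry of stationary states. Every chord of a level set feels zero total force along its own direction, while parallel chords pull each other's midpoints together, so all midpoints lie in one hyperplane. Continuous Steiner symmetrisation is not needed. Existence, boundedness, compact support and regularity of global minimisers follow from Riesz's rearrangement inequality and two elementary estimates on the kernel. We also include a proof of uniqueness in one dimension.
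\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equilibria of
\begin{equation}\label{eq:KS}
\partial_t\rho=\Delta\rho^m+\chi\nabla\cdot(\rho\nabla S_k),\qquad S_k:=W_k\ast\rho,\qquad W_k(x):=\frac{|x|^k}{k},
\end{equation}
in $\RR^N$, where $m>1$, $\chi>0$ and $-N<k<0$. When $k\le 1-N$ the function $\nabla W_k$ is not locally integrable, and the gradient is understood as
\begin{equation}\label{eq:pv}
\nabla S_k(x)=\lim_{R\to\infty}\int_{|x-y|<R}\nabla W_k(x-y)\big(\rho(y)-\rho(x)\big)\,dy .
\end{equation}
The associated free energy is $\mF=\mH_m+\chi\mW_k$, with
\[
\mH_m[\rho]:=\frac1{m-1}\int\rho^m\,dx,\qquad \mW_k[\rho]:=\frac12\iint W_k(x-y)\rho(x)\rho(y)\,dxdy,
\]
and it is to be minimised over
\[
\mY:=\Big\{\rho\in L^1_+(\RR^N)\cap L^m(\RR^N):\ \|\rho\|_1=1,\ \int x\rho(x)\,dx=0\Big\}.
\]
The dilations $\rho^\lambda(x)=\lambda^N\rho(\lambda x)$ satisfy
\begin{equation}\label{eq:dil}
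\mF[\rho^\lambda]=\lambda^{N(m-1)}\mH_m[\rho]+\lambda^{-k}\chi\mW_k[\rho],
\end{equation}
which singles out the exponent $m_c:=1-k/N\in(1,2)$ and the \emph{diffusion-dominated regime} $m>m_c$. A second exponent governs regularity at the edge of the support:
\[
m^*:=\frac{2-k-N}{1-k-N}\quad\text{if }k<1-N,\qquad m^*:=+\infty\quad\text{if }k\ge 1-N .
\]
Note that $m^*>2$. We prove the following two results of Carrillo, Hoffmann, Mainini and Volzone \cite[Theorems 1 and 2]{CHMV}. Stationary states are meant in their sense, recalled in Definition~\ref{def:ss}.

\begin{theorem}\label{thm:main1}
Let $N\ge1$, $\chi>0$, $k\in(-N,0)$ and $m>1$.
\begin{enumerate}[(i)]
\item Up to a translation, every stationary state of \eqref{eq:KS} is radially symmetric and non-increasing.
\item If $m>m_c$, then $\mF$ attains its minimum on $\mY$. Every global minimiser is radially symmetric, non-increasing, bounded, compactly supported, and $C^\infty$ in the interior of its support.
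\item If $m_c<m<m^*$, every global minimiser is a stationary state. If $m_c<m\le2$, it belongs to $W^{1,\infty}(\RR^N)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $N=1$, $\chi>0$, $k\in(-1,0)$ and $m>m_c$. Every stationary state of \eqref{eq:KS}, once centred, minimises $\mF$ on $\mY$, and $\mY$ contains at most one stationary state.
\end{theorem}

The deepest of these assertions is Theorem~\ref{thm:main1}(i). For Newtonian attraction and compactly supported states, symmetry was obtained by moving planes \cite{Str,CCV}. The general method is due to Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. They deform a non-symmetric state by a continuous Steiner symmetrisation, in the spirit of Brock \cite{Brock}, which has to be slowed down at low densities. The energy is then shown to drop at first order along the deformation, whereas stationarity allows only a second order change. The proof in \cite{CHMV} adapts that construction to more singular kernels and relies on \cite{CHVY} for most of its steps. Later works on related models \cite{Shu,AB,DV} also use continuous symmetrisation.

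As for minimisers, \cite{CHMV} obtains existence from concentration-compactness \cite{Lions}. Boundedness comes there from a competitor whose energy is estimated with hypergeometric functions, and regularity from Bessel potential spaces and Schauder theory for the fractional Laplacian. A more direct route to boundedness, through a regularity result of \cite{CGHMV}, is given in \cite{HMVV} for a related energy with $m>2$ and $k<2-N$. Uniqueness in higher dimensions is studied in \cite{CCH3,CGHMV,DYY} and is not considered here.

Our main contribution is a proof of symmetry in which nothing is deformed and the energy does not appear. From \cite{CHVY} we keep the decomposition of level sets into intervals and the sign of the interaction between two intervals (Lemma~\ref{lem:two}). What we add is that the stationary equation puts each of these intervals in equilibrium separately. We multiply this identity by an increasing function of the midpoint and antisymmetrise, as one does in virial computations. Symmetry follows at once, with no need to track merging intervals, to treat low densities differently, or to estimate remainders.

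The remaining parts also become short. Boundedness follows by testing the Euler--Lagrange equation with one Stampacchia truncation. For regularity we keep the bootstrap scheme of \cite{CCH1,CHMV}, but run it on a single elementary lemma that covers all $k$. The only substantial result we quote is Riesz's rearrangement inequality with its equality case. It is also used in \cite{CHMV}, and it plays no role in Theorem~\ref{thm:main1}(i). Our proof of Theorem~\ref{thm:main2} is essentially the original one.

Plan of the paper: Section~\ref{sec:ss} treats symmetry and support of stationary states. Section~\ref{sec:min} constructs global minimisers and establishes their boundedness and regularity. Section~\ref{sec:uniq} deals with uniqueness on the line.

\section{Stationary states}\label{sec:ss}

It is convenient to work with a positive kernel, so we set
\[
K:=-\chi W_k=\frac{\chi}{|k|}|x|^k,\qquad V:=K\ast\rho=-\chi S_k,\qquad \sigma:=N+k\in(0,N).
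\]
In this notation, the definition of \cite{CHMV} reads as follows.

\begin{definition}\label{def:ss}
A function $\rho\in L^1_+(\RR^N)\cap L^\infty(\RR^N)$ of unit mass is a \textbf{stationary state} of \eqref{eq:KS} if $\rho^m\in W^{1,2}_{loc}(\RR^N)$, $\nabla V\in L^1_{loc}(\RR^N)$ and
\begin{equation}\label{eq:ss}
\nabla\rho^m=\rho\nabla V
\end{equation}
as distributions. When $\sigma\le1$, it is also required that $\rho\in C^{0,\alpha}(\RR^N)$ for some $\alpha\in(1-\sigma,1)$.
\end{definition}

We handle the singularity of $K$ through its classical representation by Gaussians,
\begin{equation}\label{eq:gauss}
K(x)=\int_0^\infty\varphi_\tau(x)\,\tau^{\sigma-1}d\tau,\qquad \varphi_\tau(x):=c_0\,\tau^{-N}e^{-|x|^2/\tau^2}.
\end{equation}
This holds for a suitable $c_0>0$, since the integral is finite for $x\ne0$, radial, and homogeneous of degree $k$. Let $\mC^0:=L^\infty(\RR^N)$. For $0<\alpha<1$, let $\mC^\alpha$ be the space of bounded $\alpha$-H\"older functions on $\RR^N$, and let $\mC^1$ be the space of bounded functions with bounded continuous gradient.

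\begin{lemma}\label{lem:smooth}
Let $0\le\alpha<\gamma\le1$ with $\gamma-\alpha<\sigma$, and let $f\in L^1(\RR^N)\cap\mC^\alpha$. Then $K\ast f$ belongs to $\mC^\gamma$ and vanishes at infinity. If $\gamma=1$, then
\begin{equation}\label{eq:grad}
\nabla(K\ast f)=\int_0^\infty(\nabla\varphi_\tau\ast f)\,\tau^{\sigma-1}d\tau,\qquad
\int_0^\infty\|\nabla\varphi_\tau\ast f\|_\infty\,\tau^{\sigma-1}d\tau<\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $u_\tau:=\varphi_\tau\ast f$ is smooth and vanishes at infinity. Since $\nabla\varphi_\tau$ is odd, we also have $\nabla u_\tau(x)=\int\nabla\varphi_\tau(x-y)(f(y)-f(x))\,dy$. Using either $f\in\mC^\alpha$ or $f\in L^1$, we get
\[
\|u_\tau\|_\infty\le C\min\{1,\tau^{-N}\},\qquad \|\nabla u_\tau\|_\infty\le C\min\{\tau^{\alpha-1},\tau^{-N-1}\}.
\]
Moreover, for $|x-y|=r$,
\[
|u_\tau(x)-u_\tau(y)|\le C\min\{r^\alpha,r\tau^{\alpha-1}\}\le Cr^\gamma\tau^{\alpha-\gamma}.
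\]
Thus $\|u_\tau\|_{\mC^\gamma}$ is at most $C\tau^{\alpha-\gamma}$ for $\tau\le1$ and at most $C\tau^{-N}$ for $\tau\ge1$. This bound is integrable against $\tau^{\sigma-1}d\tau$, because $\gamma-\alpha<\sigma<N$. All the claims follow from \eqref{eq:gauss} and dominated convergence.
\end{proof}

For $\sigma\le1$, the classical gradient \eqref{eq:grad} agrees with the convention \eqref{eq:pv}. Indeed, by oddness we may replace $f(y)$ by $f(y)-f(x)\one_{\{|x-y|<R\}}$ in $\nabla\varphi_\tau\ast f(x)$. Since $\int_0^\infty|\nabla\varphi_\tau|\tau^{\sigma-1}d\tau=|\nabla K|$ and $\alpha+\sigma>1$, we may then integrate in $\tau$ first, and let $R\to\infty$.

Now let $\rho$ be a stationary state. Lemma~\ref{lem:smooth} applies to it with $\gamma=1$, taking $\alpha=0$ if $\sigma>1$ and $\alpha$ from Definition~\ref{def:ss} otherwise. So $V\in\mC^1$, and $\rho^m$ is Lipschitz by \eqref{eq:ss}. It follows that $\rho$ is uniformly continuous and, being integrable, vanishes at infinity. The right-hand side of \eqref{eq:ss} is then continuous, so $\rho^m\in\mC^1$ and
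\begin{equation}\label{eq:local}
\nabla V=\tfrac m{m-1}\nabla\rho^{m-1}\qquad\text{classically in }\{\rho>0\}.
\end{equation}

\subsection{Radial Symmetry}
The following lemma says that two intervals attract each other in the direction of their midpoints, even if they overlap. It is a form of the two-interval computation in \cite[Section 2]{CHVY}.

\begin{lemma}\label{lem:two}
Let $I,J\subset\RR$ be non-empty bounded open intervals with midpoints $\mu_I,\mu_J$, and let $g(u)=e^{-u^2/\tau^2}$. If $\mu_I\neq\mu_J$, then
\[
(\mu_I-\mu_J)\int_I\int_J g'(u-v)\,dvdu<0 .
\]
\end{lemma}

\begin{proof}
As $g'$ is odd, we may assume $d:=\mu_I-\mu_J>0$. The function $L:=\one_{I-\mu_I}\ast\one_{J-\mu_J}$ is even, non-increasing on $[0,\infty)$ and positive near $0$. The double integral equals
\[
\int_\RR g'(z)L(z-d)\,dz=\int_0^\infty g'(z)\big[L(z-d)-L(z+d)\big]\,dz .
\]
On $(0,\infty)$ we have $g'<0$, while the bracket is non-negative with integral $\int_{-d}^dL>0$.
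\end{proof}

\begin{theorem}[Radial symmetry]\label{thm:sym}
Every stationary state is radially symmetric and non-increasing about some point.
\end{theorem}

\begin{proof}
Write $x=(x_1,x')\in\RR\times\RR^{N-1}$ and consider the region under the graph,
\[
G:=\{p=(x,h):\ 0<h<\rho(x)\},
\]
an open set of measure one. For fixed $x'$ and $h>0$, the set $U_{x'}^h:=\{x_1:\rho(x_1,x')>h\}$ is bounded and open. We call its connected components \emph{chords}. For $p=(x,h)\in G$, let $(a(p),b(p))$ be the chord of $U_{x'}^h$ containing $x_1$, and let $\mu(p)$ be its midpoint. Since $G$ is open, $a$ and $b$ are semicontinuous, so $\mu$ is measurable.

\smallskip
\emph{Step 1: each chord is in equilibrium.} On a chord $(a,b)$ of $U_{x'}^h$ we have $\rho>h>0$, and $\rho=h$ at both ends. By \eqref{eq:local},
\begin{equation}\label{eq:balance}
\int_a^b\partial_1V(x_1,x')\,dx_1=\tfrac m{m-1}\big(h^{m-1}-h^{m-1}\big)=0 .
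\end{equation}

\emph{Step 2: the midpoints coincide.} The weight $w:=\arctan\mu$ is bounded, and constant along each chord. Hence \eqref{eq:balance}, \eqref{eq:grad} and Fubini's theorem give
\begin{equation}\label{eq:zero}
0=\int_Gw(p)\,\partial_1V(x)\,dp=\int_0^\infty Q_\tau\,\tau^{\sigma-1}d\tau,\qquad Q_\tau:=\int_Gw(p)\,(\partial_1\varphi_\tau\ast\rho)(x)\,dp .
\end{equation}
Writing $q=(y,\tilde h)$, we have $\partial_1\varphi_\tau\ast\rho(x)=\int_G\partial_1\varphi_\tau(x-y)\,dq$. As $\partial_1\varphi_\tau$ is odd,
\[
Q_\tau=\frac12\iint_{G\times G}\big(w(p)-w(q)\big)\,\partial_1\varphi_\tau(x-y)\,dpdq .
\]
The integrand is bounded, so we may integrate first in $(x_1,y_1)$, with $(x',h,y',\tilde h)$ fixed. The result is the sum, over the chords $I$ of $U_{x'}^h$ and $J$ of $U_{y'}^{\tilde h}$, of the terms
\[
c_0\tau^{-N}e^{-|x'-y'|^2/\tau^2}\,(\arctan\mu_I-\arctan\mu_J)\int_I\int_Jg'(x_1-y_1)\,dy_1dx_1 .
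\]
By Lemma~\ref{lem:two}, such a term is negative if $\mu_I\ne\mu_J$, and it is zero otherwise. Therefore $Q_\tau<0$ for every $\tau$, unless $\mu(p)=\mu(q)$ for almost every $(p,q)\in G\times G$. By \eqref{eq:zero}, $\mu$ equals a constant $\mu_0$ almost everywhere in $G$.

\smallskip
\emph{Step 3: conclusion.} Disjoint intervals have different midpoints. So for almost every $(x',h)$, the set $U_{x'}^h$ is empty or an interval centred at $\mu_0$. Since $\rho(x)=\int_0^\infty\one_{U_{x'}^h}(x_1)\,dh$ and $\rho$ is continuous, $\rho(\cdot,x')$ is a non-increasing function of $|x_1-\mu_0|$ for every $x'$.

The same holds in every direction. Using the $N$ coordinate directions, we can translate $\rho$ so that $\rho(-x)=\rho(x)$. If $\rho$ is symmetric about the hyperplane $\{x\cdot e=c\}$, with $|e|=1$, it is then also symmetric about $\{x\cdot e=-c\}$. It is thus invariant under translation by $4ce$, and integrability forces $c=0$. Hence $\rho$ is symmetric about every hyperplane through the origin. So it is radial, and it is non-increasing along the positive $x_1$-axis.
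\end{proof}

\subsection{Compactness of the Support}
Any non-zero $\rho\in L^1_+(\RR^N)$ has positive mass in some ball, so that $V(x)\ge c(1+|x|)^k$ with $c>0$. For $m>m_c$ we have $k/(m-1)>-N$, and therefore
\begin{equation}\label{eq:tail}
V^{1/(m-1)}\notin L^1(\RR^N).
\end{equation}
As in \cite{CHMV}, this excludes states that are positive everywhere.

\begin{corollary}\label{cor:supp}
If $m>m_c$, every stationary state has compact support.
\end{corollary}

\begin{proof}
Otherwise $\rho>0$ on $\RR^N$, by Theorem~\ref{thm:sym}. Since $\rho$ and $V$ vanish at infinity, \eqref{eq:local} gives $\frac m{m-1}\rho^{m-1}=V$, contradicting \eqref{eq:tail}.
\end{proof}

\begin{remark}
A stationary state is in fact strictly decreasing where it is positive. Centre it at the origin and let $x=re_1$ with $r>0$. Then
\[
\partial_1\varphi_\tau\ast\rho(x)=\int_{\{y_1>0\}}\partial_1\varphi_\tau(y)\big[\rho(x-y)-\rho(x+y)\big]\,dy<0,
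\]
because the bracket is non-negative and its integral is the mass of the slab $\{|z_1|<r\}$. So $\partial_rV<0$ by \eqref{eq:grad}, and the claim follows from \eqref{eq:local}.
\end{remark}

\section{Global Minimisers}\label{sec:min}

From now on $m>m_c$. We set $\theta:=-k/N=m_c-1$ and
\[
D(f,g):=\iint K(x-y)f(x)g(y)\,dxdy,\qquad\text{so that}\qquad \mF[\rho]=\mH_m[\rho]-\tfrac12D(\rho,\rho).
\]
Both existence and boundedness rest on the following non-sharp inequalities of Hardy--Littlewood--Sobolev type.

\begin{lemma}\label{lem:size}
There is $A=A(N,k,\chi)>0$ such that, for all $f,g\ge0$ of mass at most one,
\begin{align}
K\ast g&\le A\|g\|_\infty^\theta,\label{eq:sup}\\
D(f,g)&\le 2A\Big(\int f^{m_c}\Big)^{1/2}\Big(\int g^{m_c}\Big)^{1/2}.\label{eq:hls}
\end{align}
\end{lemma}

\begin{proof}
Splitting the convolution at distance $r$ gives $K\ast g\le C(\|g\|_\infty r^{N+k}+r^k)$, and the choice $r=\|g\|_\infty^{-1/N}$ proves \eqref{eq:sup}. Next, fix $\delta>0$. Integrating first in $y$ and using \eqref{eq:sup}, we see that the region $\{g(y)\le\delta f(x)\}$ contributes at most $A\delta^\theta\int f^{m_c}$ to $D(f,g)$. Integrating first in $x$, we see that its complement contributes at most $A\delta^{-\theta}\int g^{m_c}$. Optimising in $\delta$ gives \eqref{eq:hls}.
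\end{proof}

\subsection{Existence}
We use Riesz's rearrangement inequality in the following form \cite[Theorems 3.7 and 3.9]{LL}. \emph{If $f\in L^1_+(\RR^N)$ and $f^\#$ is its symmetric decreasing rearrangement, then $D(f,f)\le D(f^\#,f^\#)$. If the two sides are finite and equal, then $f$ is a translate of $f^\#$.} Following Lieb's approach to the Choquard problem \cite{Lieb}, we combine it with Helly's selection theorem on the larger set
\[
\mX:=\{\rho\in L^1_+(\RR^N)\cap L^m(\RR^N):\ \|\rho\|_1\le1\}\supset\mY .
\]

\begin{theorem}[Existence]\label{thm:exist}
The functional $\mF$ attains its minimum on $\mX$. Every minimiser has unit mass and is radially symmetric and non-increasing about some point.
\end{theorem}

\begin{proof}
Let $\mF_*:=\inf_\mX\mF$. Taking $\lambda$ small in \eqref{eq:dil} shows that $\mF_*<0$. Since $1<m_c<m$, we have $Az^{m_c}\le\frac{z^m}{2(m-1)}+Cz$ for $z\ge0$, so \eqref{eq:hls} yields $\mF\ge\frac12\mH_m-C$ on $\mX$. Thus $\mF_*$ is finite and a minimising sequence $(\rho_n)$ is bounded in $L^m$. By rearrangement we may assume $\rho_n=\rho_n^\#$, and then
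\[
\rho_n(x)\le C\min\{|x|^{-N},|x|^{-N/m}\}\in L^{m_c}(\RR^N).
\]
By Helly's theorem, a subsequence converges almost everywhere to some $\rho$, and hence in $L^{m_c}$ by dominated convergence. Fatou's lemma gives $\rho\in\mX$ and $\mH_m[\rho]\le\liminf\mH_m[\rho_n]$. By \eqref{eq:hls},
\[
|D(\rho_n,\rho_n)-D(\rho,\rho)|\le4D\big(\tfrac12|\rho_n-\rho|,\tfrac12(\rho_n+\rho)\big)\to0 .
\]
So $\rho$ is a minimiser.

Now let $\rho$ be any minimiser and $M$ its mass, which is positive as $\mF_*<0$. The function $\tilde\rho(x):=\rho(M^{1/N}x)$ has unit mass, and since $M\le1$ and $\theta<1$,
\[
\mF_*\le\mF[\tilde\rho]=M^{-1}\mH_m[\rho]-\tfrac12M^{\theta-2}D(\rho,\rho)\le M^{-1}\mF_* .
\]
As $\mF_*<0$, this forces $M=1$. Finally, $\mF[\rho]\le\mF[\rho^\#]$ gives equality in Riesz's inequality, so $\rho$ is a translate of $\rho^\#$.
\end{proof}

\begin{proposition}\label{prop:EL}
If $\rho$ minimises $\mF$ on $\mX$, there is $\Lambda>0$ such that
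\begin{equation}\label{eq:EL}
\tfrac m{m-1}\rho^{m-1}=(V-\Lambda)_+\qquad\text{a.e. in }\RR^N.
\end{equation}
\end{proposition}

\begin{proof}
Set $E:=\frac m{m-1}\rho^{m-1}-V$ and $\Lambda:=-\int E\rho$. For $\eta\in\mX$, the product $E\eta$ is integrable by H\"older's inequality and \eqref{eq:hls}. Differentiating $\mF[\rho+\varepsilon(\eta-\rho)]$ at $\varepsilon=0^+$ gives $\int E\eta\ge-\Lambda$. Taking $\eta=\one_B/|B|$, for arbitrary sets $B$ of finite positive measure, we get $E+\Lambda\ge0$ a.e. Since $\int(E+\Lambda)\rho=0$, equality holds a.e. in $\{\rho>0\}$. This is \eqref{eq:EL}, and \eqref{eq:tail} rules out $\Lambda\le0$.
\end{proof}

\subsection{Boundedness}

\begin{theorem}[Boundedness]\label{thm:bdd}
Every minimiser $\rho$ of $\mF$ on $\mX$ satisfies $\rho\le H:=(3A)^{1/(m-m_c)}$ and has compact support.
\end{theorem}

\begin{proof}
Let $g:=(\rho-H)_+$, so that $\rho=\min\{\rho,H\}+g$. By \eqref{eq:EL} we have $\rho^{m-1}\le V$. Multiplying by $g$ and using Lemma~\ref{lem:size},
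\[
\int\rho^{m-1}g\le D(g,\min\{\rho,H\})+D(g,g)\le AH^\theta\int g+2A\int g^{1+\theta}\le3A\int\rho^\theta g .
\]
All these integrals are finite. On $\{g>0\}$ we have $\rho^{m-1}>H^{m-m_c}\rho^\theta=3A\rho^\theta$, so $g=0$ a.e. Now $V$ vanishes at infinity by Lemma~\ref{lem:smooth} with $\alpha=0$. Since $\Lambda>0$ in \eqref{eq:EL}, the support of $\rho$ is compact.
\end{proof}

In particular, each minimiser on $\mX$ has a centre of mass, which is its centre of symmetry, and translating this point to the origin gives an element of $\mY$. Hence $\min_\mY\mF=\min_\mX\mF$, and \emph{the global minimisers on $\mY$ are exactly the centred minimisers on $\mX$}.

\subsection{Regularity}
Let $\rho$ be a global minimiser. We rewrite \eqref{eq:EL} as
\begin{equation}\label{eq:Psi}
\rho=\Psi(V),\qquad\Psi(v):=\Big(\tfrac{m-1}m(v-\Lambda)_+\Big)^{1/(m-1)}.
\end{equation}
By Lemma~\ref{lem:smooth}, $V$ is bounded and continuous, so we may take $\rho$ continuous, with \eqref{eq:Psi} valid everywhere. The function $\Psi$ is smooth on $(\Lambda,\infty)$. On bounded sets it is H\"older continuous with exponent $\beta:=\min\{1,\frac1{m-1}\}$. The condition $m<m^*$ says precisely that $\sigma>1-\beta$.

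\begin{theorem}\label{thm:reg}
If $m_c<m<m^*$, then $V\in\mC^1$, $\rho\in C^{0,\beta}(\RR^N)$, and $\rho$ is a stationary state. In particular, $\rho\in W^{1,\infty}(\RR^N)$ if $m\le2$.
\end{theorem}

\begin{proof}
Let $\bar\alpha:=\sup\{\alpha\in[0,1):\rho\in\mC^\alpha\}$, and suppose that $\bar\alpha+\sigma\le1$. For every $0<\gamma<\bar\alpha+\sigma$, Lemma~\ref{lem:smooth} gives $V\in\mC^\gamma$, and then $\rho\in\mC^{\beta\gamma}$ by \eqref{eq:Psi}. Hence $\bar\alpha\ge\beta(\bar\alpha+\sigma)$, which gives
\[
\sigma\le(1-\beta)(\bar\alpha+\sigma)\le1-\beta ,
\]
contrary to $m<m^*$. So $\rho\in\mC^\alpha$ for some $\alpha\in[0,1)$ with $\alpha>1-\sigma$, as Definition~\ref{def:ss} requires. Lemma~\ref{lem:smooth} now gives $V\in\mC^1$, whence $\rho\in C^{0,\beta}(\RR^N)$. Finally, $\Psi^m$ is continuously differentiable with derivative $\Psi$. Therefore $\rho^m=\Psi^m(V)\in\mC^1$ and $\nabla\rho^m=\rho\nabla V$.
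\end{proof}

\begin{theorem}\label{thm:Cinfty}
For every $m>m_c$, the minimiser $\rho$ is $C^\infty$ in the interior of its support.
\end{theorem}

\begin{proof}
By radial monotonicity, the interior of the support is the ball $\Omega=\{\rho>0\}=\{V>\Lambda\}$. For an integer $\ell\ge0$ and $\alpha\in[0,1)$, let $C^{\ell+\alpha}_{loc}$ denote the class of $C^\ell$ functions whose derivatives of order $\ell$ are locally $\alpha$-H\"older. Fix an integer $n>1/\sigma$. We show by induction that $\rho\in C^{j/n}_{loc}(\Omega)$ for all $j\ge0$, the case $j=0$ being continuity.

Assume the claim for $j$ and write $j/n=\ell+\alpha$ as above, so that $\alpha+1/n\le1$. Given $x_0\in\Omega$, take $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $x_0$, and split
\[
V=K\ast(\eta\rho)+K\ast((1-\eta)\rho).
\]
The second term is smooth near $x_0$. The first lies in $C^{(j+1)/n}_{loc}$, by Lemma~\ref{lem:smooth} applied with $\gamma=\alpha+1/n$ to the derivatives of order $\ell$ of $\eta\rho$. Thus $V\in C^{(j+1)/n}_{loc}(\Omega)$. The same holds for $\rho=\Psi(V)$, because $\Psi$ is smooth on $(\Lambda,\infty)$.
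\end{proof}

This completes the proof of Theorem~\ref{thm:main1}. Part (i) is Theorem~\ref{thm:sym}, part (ii) follows from Theorems~\ref{thm:exist}, \ref{thm:bdd} and~\ref{thm:Cinfty}, and part (iii) is Theorem~\ref{thm:reg}.

\section{Uniqueness}\label{sec:uniq}

We follow the transport argument of \cite[Section 4]{CHMV}, which goes back to Calvez and Carrillo \cite{CC}. Our only real change is to compare a stationary state with a minimiser instead of an arbitrary density. The transport map is then a diffeomorphism, so the ordinary change of variables formula suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Fix a global minimiser $\rho\in\mY$ and let $\bar\rho$ be any stationary state. It is enough to show that $\bar\rho$ is a translate of $\rho$. Integrating \eqref{eq:ss} and using \eqref{eq:grad}, we have
\[
\bar\rho(z)^m=\int_0^\infty\Big(\int_{-\infty}^z\int_\RR\varphi_\tau'(x-y)\bar\rho(x)\bar\rho(y)\,dydx\Big)\tau^{\sigma-1}d\tau
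=\chi\iint_{x<z<y}(y-x)^{k-1}\bar\rho(x)\bar\rho(y)\,dxdy .
\]
Here the region $y<z$ cancels because $\varphi_\tau'$ is odd. On the remaining region the integrand is non-negative, so we may integrate in $\tau$ first. Define the measure $d\nu:=\chi(y-x)^k\bar\rho(x)\bar\rho(y)\,dxdy$ on $\{x<y\}$, and let $\langle\psi\rangle$ denote the mean of $\psi$ over $(x,y)$. By Tonelli's theorem,
\begin{equation}\label{eq:mean}
\int\psi\,\bar\rho^m\,dz=\int\langle\psi\rangle\,d\nu\qquad\text{for all measurable }\psi\ge0 .
\end{equation}
Set $\Phi(\xi):=\frac{\xi^{1-m}}{m-1}+\frac{\xi^k}k$ for $\xi>0$. Taking $\psi=1$ in \eqref{eq:mean} shows that $\nu$ is finite and that $\mF[\bar\rho]=\int\Phi(1)\,d\nu$.

By Theorem~\ref{thm:main1} and Corollary~\ref{cor:supp}, each of the continuous functions $\bar\rho$ and $\rho$ is positive exactly on a bounded open interval. So the relation $\int_{-\infty}^{T(x)}\rho=\int_{-\infty}^x\bar\rho$ defines an increasing $C^1$ diffeomorphism $T$ between these intervals, with $\rho(T)T'=\bar\rho$. We change variables, then use \eqref{eq:mean} and Jensen's inequality:
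\[
\mF[\rho]=\frac1{m-1}\int(T')^{1-m}\bar\rho^m\,dz+\frac1k\int\langle T'\rangle^k\,d\nu\ \ge\ \int\Phi(\langle T'\rangle)\,d\nu .
\]
Since $\Phi'(\xi)=\xi^{-m}(\xi^{m-m_c}-1)$, the function $\Phi$ has a strict global minimum at $\xi=1$. But $\bar\rho\in\mX$, so $\mF[\rho]\le\mF[\bar\rho]=\int\Phi(1)\,d\nu$. Hence $\langle T'\rangle=1$, that is $T(y)-T(x)=y-x$, for $\nu$-almost every $(x,y)$. By continuity, $T$ is a translation.
\end{proof}

\end{document}
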